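\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\Err}{\operatorname{Err}}
\title{The polymer scalar field at fixed charge spacing:\\ emergence of Fock space and conformal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Laddha and Varadarajan quantized a generally covariant form of the free scalar field on the Lorentzian cylinder by the methods of Loop Quantum Gravity. Their theory has two parameters, the lattice spacing $a$ and the spacing $\epsilon$ of the matter charges. They recovered the Fock two point function as $a\to0$ with $\epsilon\propto a^{\Delta}$, $\Delta>4$. We show that $\epsilon$ need not tend to zero. For every $0<\hbar\epsilon^2<\pi$ we construct a translation invariant physical state, and field approximants whose range shrinks to zero with $a$, for which {\em all} $n$-point functions converge to those of the Fock vacuum. The error bound is explicit and remains uniform if $\epsilon\to0$ at any rate. We also recover the Virasoro algebra with central charge one, the Weyl operators, coherent states and unitary conformal transformations. For the original approximants, evaluated in the new state, all $n$-point functions converge if and only if $\epsilon^4/a\to0$, that is, $\Delta>1/4$.
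\end{abstract}

\section{Introduction}

Loop Quantum Gravity (LQG) uses `polymer' representations, in which holonomies are operators but the connection is not. Low energy physics is described in Fock representations, and it is a long standing problem to derive the second description from the first. One would like to do this with physical states and Dirac observables, and without sending the parameters of the polymer representation to singular values.

Parametrised Field Theory (PFT) on the cylinder \cite{kuchar} is a generally covariant model in which the problem can be posed exactly. Laddha and Varadarajan solved its constraints in a polymer representation \cite{LV08,LV10}. They found a lattice theory with two parameters of Barbero-Immirzi type, the lattice spacing $a$ and the spacing $\epsilon$ of the matter charges. In \cite{LV10} they constructed a physical state and approximate mode operators which reproduce the one and two point functions of the Fock vacuum in the limit
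\begin{equation}\label{LVlimit}
a\to0,\qquad \epsilon=C_0a^{\Delta},\qquad \Delta>4 .
\end{equation}
They listed the higher point functions and local Lorentz invariance as open issues.

Later work on the polymer model has dealt with the Hamiltonian constraint and with propagation \cite{LV11,T10,V17}. To our knowledge it has not improved on (\ref{LVlimit}). Fock states have also been related to polymer states through smeared holonomies \cite{ALS}, but they then appear as distributions and not as normalizable vectors. Continuum limits are known for other lattice algebras. Reference \cite{MMST} treats scalar fields and \cite{TZ} treats PFT and its Virasoro algebra, both with Weyl operators carrying arbitrary real labels. Reference \cite{OS} obtains currents and Virasoro generators from lattice fermions. These works do not face the difficulty peculiar to the polymer theory, which is that the field is available only through exponentials with charges in $\epsilon\mathbf Z$.

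In this work we obtain three results.
\begin{enumerate}
\item For any $0<\hbar\epsilon^2<\pi$, held fixed as $a\to0$, all correlation functions of the field modes and of the Virasoro generators emerge from a normalized physical state. The estimates also allow $\epsilon\to0$ at an arbitrary rate.
\item Exponentials of the polymer operators converge to the Fock Weyl operators and to the unitaries which implement conformal isometries, in the vacuum and in coherent states.
\item For the mode operators of \cite{LV10}, evaluated in our state, the necessary and sufficient condition for convergence is $\Delta>1/4$.
\end{enumerate}

We make two changes to the construction of \cite{LV10}. The Gaussian superposition used there is replaced by an operator square root of it. For the first two results, the holonomy over one lattice cell is also replaced by an average of renormalized holonomies of many lengths.

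Several ingredients are borrowed. The observables form the lattice current algebra studied by Faddeev and Volkov \cite{FV}. Gaussian sums of Weyl operators are known as quantum theta functions, and their positivity and square roots have been used in noncommutative geometry \cite{boca,LM}. Extracting a current from exponentials by point splitting is familiar from bosonization \cite{mandelstam}. Our averaged form of it is close to the one with which Aru and Junnila \cite{AJ} recover a commuting Gaussian field from its imaginary exponential in dimension two or more. Their argument does not extend to one dimension, where we rely instead on the positivity of the energy of a chiral quantum field. Finally, we use the Cauchy determinant bound for the Coulomb gas \cite{DL,frohlich}.

The paper is organized as follows. Section 2 recalls the polymer theory. Section 3 introduces an auxiliary field on Fock space, and section 4 uses it to construct the polymer vacuum. The main results are stated in section 5.1 and derived in the rest of section 5. Section 6 contains a discussion. Two estimates are proved in the Appendices.

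\section{Polymer PFT on $S^1\times R$}

As in \cite{LV10}, the zero mode of the scalar field is frozen and the theory splits into independent $+$ and $-$ sectors. We treat the $+$ sector. The other is its mirror image, and states of the full theory are obtained by taking tensor products. We set the radius of the cylinder to one.

\subsection{Dirac observables and the Fock representation}

Let $X^+$ be the embedding variable and $Y^+$ the chiral matter variable. For each real periodic $f$ there is a Dirac observable $O_f=\int_{S^1}Y^+f(X^+)$, and $\{O_f,O_g\}=2\int_0^{2\pi}fg'$. We write $x$ for the light cone coordinate $X^+$ and normalize the chiral field $\varphi$ by $O_f=\sqrt{\hbar/\pi}\int_0^{2\pi} f\varphi'\,dx$.

On the Fock space $\mathcal F$, with vacuum $\Omega$, one has $\varphi'(x)=\sum_nJ_ne^{-inx}$, where
\begin{equation}
[J_m,J_n]=m\,\delta_{m+n,0},\qquad J_n^\dagger=J_{-n},\qquad J_0=0,\qquad J_n\Omega=0\quad(n>0).
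\end{equation}
The operators $L_n=\frac12\sum_m\no{J_mJ_{n-m}}$ satisfy the Virasoro relations with central charge one. We denote by $\mathcal F_E$ the finite dimensional eigenspace $L_0=E$, by $\Pi_E$ the projector onto it, and by $\mathcal D$ the finite span of these spaces. Vacuum expectation values on $\mathcal F$ are written $\langle\,\cdot\,\rangle$.

For a real trigonometric polynomial $f=\sum f_ne^{inx}$ put $J(f)=\sum f_nJ_n$ and $L(f)=\sum f_nL_n$. Both operators are essentially self adjoint on $\mathcal D$. The $e^{iJ(f)}$ are Weyl operators, and $e^{iL(f)}$ implements the flow of the vector field $f\partial_x$ \cite{RS,GW}.

\subsection{The physical polymer Hilbert space}

The lattice has $A$ cells of length $a=2\pi/A$, where $A$ is a large integer. We choose the origin of $x$ so that cell $I\in\mathbf Z/A\mathbf Z$ is $[Ia,(I+1)a]$. Define
\begin{equation}
\beta=\epsilon\sqrt{\hbar/\pi}.
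\end{equation}
We need only the following facts from sections 4--7 and 10 of \cite{LV10}.

The superselected physical Hilbert space $\mathcal H$ has an orthonormal basis $|l\rangle$. Here $\epsilon l_I$ is the matter charge on cell $I$. Because of the zero mode constraint, $l$ belongs to $\Lambda=\mathbf Z^A/\mathbf Z(1,\dots,1)$.

If $f$ takes the value $\epsilon m_I$ on cell $I$, with $m_I\in\mathbf Z$, then $e^{iO_f}$ is represented by the unitary
\begin{equation}\label{W}
W(m)|l\rangle=e^{-\frac{i\pi\beta^2}{2}\sigma(m,l)}|l+m\rangle,\qquad
\sigma(m,l)=\sum_Im_I(l_{I+1}-l_{I-1}).
\end{equation}
Thus $W(m)^\dagger=W(-m)$ and
\begin{equation}\label{weyl}
W(m)W(l)=e^{-\frac{i\pi\beta^2}{2}\sigma(m,l)}W(m+l).
\end{equation}
Translation by one lattice step is the unitary $V$ which moves each charge from cell $I$ to cell $I+1$.

We denote by $\mathfrak A$ the Banach $*$-algebra of sums $\sum_{m\in\Lambda}c_mW(m)$ with finite norm $\sum|c_m|$. Its elements are bounded Dirac observables.

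\section{An auxiliary field for the lattice theory}

Put $\lambda_n^2=\frac{na}{2}\cot\frac{na}{2}$, $\lambda_n>0$, for $0<n<A/2$. If $A$ is even, also put $\lambda_{A/2}=1/A$. For real $x$ define on $\mathcal F$
\begin{equation}\label{phi}
\phi(x)=i\sum_{0<|n|\le A/2}\frac{\lambda_{|n|}}{n}J_ne^{-inx},\qquad
G(x)=\langle\phi(x)\phi(0)\rangle=\sum_{0<n\le A/2}\frac{\lambda_n^2}{n}e^{-inx}.
\end{equation}
Note that $\phi(x)=e^{ixL_0}\phi(0)e^{-ixL_0}$. The increments $u_I=\phi((I+1)a)-\phi(Ia)$ sum to zero, and
\begin{equation}\label{mu}
\langle u_Iu_K\rangle=\sum_{0<n\le A/2}\mu_ne^{-in(I-K)a},\qquad
\mu_n=\frac{4\lambda_n^2}{n}\sin^2\frac{na}{2}>0 .
\end{equation}
For $n<A/2$ we have $\mu_n=a\sin na$. The term $n=A/2$, if present, is symmetric in $I$ and $K$. Hence
\begin{equation}
[u_I,u_K]=a\sum_{n\ \mathrm{mod}\ A}\sin(na)\,e^{-in(I-K)a}=i\pi(\delta_{K,I+1}-\delta_{K,I-1}).
\end{equation}
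It follows that the unitaries
\begin{equation}
\iota(W(m))=\exp\Big(i\beta\sum_Im_Iu_I\Big)
\end{equation}
satisfy (\ref{weyl}) exactly. So $\iota$ extends to a continuous $*$-representation of $\mathfrak A$ on $\mathcal F$. We use it only as a device for calculation.

For an angle $x$, let $|x|$ be its distance from $2\pi\mathbf Z$, and put $d(x)=|x|+1/A$.

\begin{lemma}\label{lemG}
There is an absolute constant $C$ such that
\[
|G(x)+\log d(x)|\le C,\qquad |G'(x)|\le C/d(x),\qquad |G''(x)|\le C/d(x)^2 .
\]
\end{lemma}
\noindent The proof is in Appendix A.

\section{A polymer state with exactly Gaussian expectation values}

Define
\begin{equation}\label{omega}
\omega(m)=\langle\iota(W(m))\rangle=\exp\Big(-\frac{\beta^2}{2}\sum_{0<n\le A/2}\mu_n\Big|\sum_Im_Ie^{inIa}\Big|^2\Big).
\end{equation}
Since every $\mu_n$ is positive, the quadratic form vanishes only on constant vectors. Thus $\omega$ is summable over $\Lambda$, and
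\begin{equation}
\Theta=\sum_{m\in\Lambda}\omega(m)W(m)
\end{equation}
belongs to $\mathfrak A$. The vector $\Theta|0\rangle=\sum_l\omega(l)|l\rangle$ is a Gaussian superposition of the kind used in \cite{LV10}, with the tangent weight of that paper applied to all $n<A/2$. We use its square root.

\begin{proposition}\label{state}
For every $\beta>0$ the operator $\Theta$ is positive. The physical state
\begin{equation}
\Psi=\Theta^{1/2}|0\rangle
\end{equation}
has unit norm, satisfies $V\Psi=\Psi$, and obeys
\begin{equation}\label{transfer}
\langle\Psi,B\Psi\rangle=\langle\iota(B)\rangle\qquad\text{for all }B\in\mathfrak A .
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi_l=\iota(W(-l))\Omega$. By (\ref{W}) and (\ref{weyl}),
\[
\langle l|\Theta|l'\rangle=\omega(l-l')\,e^{-\frac{i\pi\beta^2}{2}\sigma(l,l')}=\langle\xi_{l'},\xi_l\rangle .
\]
For a finite sum $v=\sum v_l|l\rangle$ this gives $\langle v,\Theta v\rangle=\|\sum\bar v_l\xi_l\|^2\ge0$.

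The functional $\tau(B)=\langle0|B|0\rangle$ satisfies $\tau(W(m)W(l))=\delta_{m+l,0}$. It is therefore a trace on the operator norm closure of $\mathfrak A$, which contains $\Theta^{1/2}$. Hence
\[
\langle\Psi,W(m)\Psi\rangle=\tau(\Theta^{1/2}W(m)\Theta^{1/2})=\tau(W(m)\Theta)=\omega(-m)=\omega(m).
\]
This proves (\ref{transfer}), and $m=0$ gives the norm. Finally, $V$ fixes $|0\rangle$ and commutes with $\Theta$, hence with $\Theta^{1/2}$.
\end{proof}

\section{Fock space from polymer observables}

\subsection{Summary of main results}

Choose an integer $R$ with $1\le R\le A/2$ and put $\rho=R/A$. For $1\le r\le R$ let $H_{I,r}=W(m)$, where $m$ equals one on the cells $I,\dots,I+r-1$ and zero elsewhere. This is the holonomy of minimal charge over $r$ cells. Its expectation value $Z_r=\langle\Psi,H_{I,r}\Psi\rangle$ is the positive number given by (\ref{omega}). With $\kappa_s^{-1}=\sum_{r=1}^R(ra)^s$, our approximants to $J_n$ and $L_n$ are
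\begin{align}
\mathcal J_n&=\frac{\kappa_1}{\beta A}\sum_{I=0}^{A-1}\sum_{r=1}^Re^{inIa}\,\frac{H_{I,r}-H_{I,r}^\dagger}{2iZ_r},\label{Jpoly}\\
\mathcal L_n&=\frac{\kappa_2}{\beta^2A}\sum_{I=0}^{A-1}\sum_{r=1}^Re^{inIa}\Big(1-\frac{H_{I,r}+H_{I,r}^\dagger}{2Z_r}\Big).\label{Lpoly}
\end{align}
They are finite linear combinations of Dirac observables, each supported in an interval of length at most $2\pi\rho$. They are also the natural classical expressions. If $Z_r$ is replaced by $1$ and the holonomies are evaluated on a smooth classical field, they become the Fourier coefficients of $\varphi'$ and $\frac12\varphi'^2$, up to $O(\rho)$.

We let $X$ stand for any $J_n$ or $L_n$, and $\mathcal X$ for its approximant. Throughout, $b\in(0,1)$ is fixed. Constants, and the meaning of `large $A$', may depend on $b$ and on the fixed operators and vectors in question. They never depend on $A$, $R$ or $\beta$.

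\begin{theorem}\label{thm1}
Let each of $X_1,\dots,X_k$ be a $J_n$ or an $L_n$, with $q$ of them of the second kind. Put
\[
\delta=(\log A)^{k+1}\rho^{-1-q}R^{\,b-1}.
\]
For large $A$, all $0<\beta^2\le b$ and all $R$ with $\delta\le1$,
\begin{equation}\label{main}
\big|\langle\Psi,\mathcal X_1\cdots\mathcal X_k\Psi\rangle-\langle X_1\cdots X_k\rangle\big|\le C(\rho+\delta).
\end{equation}
\end{theorem}

Two choices of $R$ are of particular interest.

\noindent{\bf (a)} Let $R=\lceil A^{1-\gamma}\rceil$ with $0<\gamma<(1-b)/(2-b)$. Then every correlation function of the field modes converges. For $\gamma=(1-b)/(3-b)$ the error is $O(A^{-\gamma}\log^{k+1}A)$.

\noindent{\bf (b)} Let $R=\lceil Ae^{-\sqrt{\log A}}\rceil$. Then every mixed correlation function of field modes and Virasoro generators converges. In particular, for any polynomial $p$ in the approximants,
\begin{equation}
\Big\|\Big([\mathcal L_m,\mathcal L_n]-(m-n)\mathcal L_{m+n}-\frac{m^3-m}{12}\delta_{m+n,0}\Big)p\,\Psi\Big\|\to0,
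\end{equation}
since the squared norm is a finite sum of correlation functions. The same holds for the canonical commutation relations.

Lattice translations act exactly as in Fock space: $V\mathcal X_nV^\dagger=e^{-ina}\mathcal X_n$, just as $e^{iaL_0}X_ne^{-iaL_0}=e^{-ina}X_n$. Therefore (\ref{main}) holds with the same constant when the operators are evolved to arbitrary, unequal lattice times.

Next let $\varphi$ be a real trigonometric polynomial, regarded as classical data, with $\varphi'=\sum\varphi_ne^{-inx}$. Let $\Omega_\varphi$ be the normalized Fock coherent state with $J_n\Omega_\varphi=\varphi_n\Omega_\varphi$ for $n>0$. Define $\Psi_\varphi\in\mathcal H$ by
\begin{equation}\label{coh}
\langle l|\Psi_\varphi\rangle=e^{-i\beta\sum_Il_I[\varphi((I+1)a)-\varphi(Ia)]}\langle l|\Psi\rangle .
\end{equation}
For a real trigonometric polynomial $f$, the operator $\mathcal X(f)=\sum f_n\mathcal X_n$ is bounded and self adjoint.

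\begin{theorem}\label{thm2}
Let $A\to\infty$ with $\rho\to0$ and $(\log A)^3\rho^{-3}R^{\,b-1}\to0$. Let $\beta$ be fixed or vary in any way with $0<\beta^2\le b$. If each $X_j(f_j)$ is $J(f_j)$ or $L(f_j)$, with $f_j$ a real trigonometric polynomial, then
\begin{equation}
\big\langle\Psi_\varphi,e^{i\mathcal X_1(f_1)}\cdots e^{i\mathcal X_k(f_k)}\Psi_\varphi\big\rangle\to
\big\langle\Omega_\varphi,e^{iX_1(f_1)}\cdots e^{iX_k(f_k)}\Omega_\varphi\big\rangle .
\end{equation}
\end{theorem}

The hypothesis holds for choice (b), and for choice (a) with $\gamma<(1-b)/(4-b)$.

For $R=1$, equation (\ref{Jpoly}) gives the operator of \cite{LV10} up to normalization: $\hat a_n^{poly}=\sqrt{\hbar/\pi}\,Z_1\mathcal J_n$, where $e^{-C\beta^2}\le Z_1\le1$.

\begin{theorem}\label{thm3}
Let $R=1$ and $0<\beta\le1$.
\begin{enumerate}
\item[(i)] If $A$ is large and $A\beta^4\le1$, then
\[
\big|\langle\Psi,\mathcal J_{n_1}\cdots\mathcal J_{n_k}\Psi\rangle-\langle J_{n_1}\cdots J_{n_k}\rangle\big|\le C\big(A^{-1}+A^{1/2}\beta^2\big).
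\]
\item[(ii)] For fixed $n>0$, $\ \|\mathcal J_n\Psi\|^2\ge(1+o(1))\,A\beta^4/32$ as $A\to\infty$, uniformly in $\beta$.
\end{enumerate}
Consequently, the correlation functions of the $\hat a_n^{poly}$ and their adjoints in the state $\Psi$ all converge to their Fock values if and only if $\epsilon^4/a\to0$.
\end{theorem}

\subsection{Heuristic remarks}

This subsection motivates the proofs and is not used in them. At fixed $\beta$ the holonomies fluctuate strongly, so there is no obvious reason to expand them in powers of the field. Suppose, however, that the sum over $I$ in (\ref{Jpoly}) were an integral. The operator would then change the momentum by exactly $-n$. For a chiral field momentum equals energy, so only finitely many modes could take part, and the expansion would be justified.

The lattice sum conserves momentum only modulo $A$. The dangerous terms are thus those in which the energy jumps by a multiple of $A$, and they make up the difference between a Riemann sum and an integral. Averaging over $r$ lets the two ends of each holonomy move independently. The summand then varies slowly except where ends of different holonomies collide. There it has a singularity $|x|^{-\beta^2}$, which is integrable for $\beta^2<1$.

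\subsection{The energy conserving part}

Put $D_r(x)=\phi(x+ra)-\phi(x)$. Then $\iota(H_{I,r})/Z_r=\no{e^{i\beta D_r(Ia)}}$. Define the bounded operators
\begin{equation}
K^{(1)}_r(x)=\beta^{-1}\no{\sin\beta D_r(x)},\qquad
K^{(2)}_r(x)=\beta^{-2}\big(1-\no{\cos\beta D_r(x)}\big).
\end{equation}
Let $s=1$ if $X=J_n$ and $s=2$ if $X=L_n$. We shall compare the two operators
\begin{equation}\label{sumint}
\iota(\mathcal X)=\kappa_s\sum_{r=1}^R\frac1A\sum_Ie^{inIa}K_r^{(s)}(Ia),\qquad
\bar X=\kappa_s\sum_{r=1}^R\int_0^{2\pi}\frac{dx}{2\pi}\,e^{inx}K^{(s)}_r(x).
\end{equation}
Since $K_r^{(s)}(x)=e^{ixL_0}K_r^{(s)}(0)e^{-ixL_0}$, for $\psi\in\mathcal F_E$ we have
\begin{equation}\label{select}
\iota(\mathcal X)\psi=\kappa_s\sum_r\sum_{j\in\mathbf Z}\Pi_{E-n+jA}K^{(s)}_r(0)\psi,\qquad
\bar X\psi=\kappa_s\sum_r\Pi_{E-n}K_r^{(s)}(0)\psi .
\end{equation}

\begin{lemma}\label{low}
For $\psi\in\mathcal F_E$, $0<\beta\le1$ and large $A$, one has $\|(\bar X-X)\psi\|\le C\rho\|\psi\|$.
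\end{lemma}

\begin{proof}
Expand $K^{(s)}_r(0)$ in normal ordered monomials of the $J_m$. A monomial contributes to $\Pi_{E-n}K^{(s)}_r(0)\psi$ only if its annihilators remove energy at most $E$ and its creators add energy at most $E+|n|$. These monomials form a finite set which is independent of $A$, $r$ and $\beta$.

For fixed $m\ne0$ the coefficient of $J_m$ in $D_r(0)$ is
\[
i\lambda_{|m|}(e^{-imra}-1)/m=ra+O((ra)^2).
\]
So the monomials of the lowest degree, $s$, give $(ra)^sX\psi+O((ra)^{s+1})$. Those of higher degree carry positive powers of $\beta$ and give $O((ra)^{s+2})$. Multiply by $\kappa_s$, sum over $r$, and use $ra\le2\pi\rho\le\pi$.
\end{proof}

Both $X$ and $\bar X$ map $\mathcal F_E$ into $\mathcal F_{E-n}$. The lemma can therefore be iterated, and gives
\begin{equation}\label{lowword}
\langle\bar X_1\cdots\bar X_k\rangle=\langle X_1\cdots X_k\rangle+O(\rho).
\end{equation}

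\subsection{The correlation functions}

Truncated functions $\langle\,\cdot\,\rangle^T$ are defined as usual. The expectation value of a product is the sum, over all partitions of the factors, of the products of the truncated functions of the blocks. The order of the factors is kept within each block.

Let $\nu_j\in\{0,\pm1\}$ and $\mathbf r=(r_1,\dots,r_k)$. Wick's theorem gives
\begin{equation}\label{wick}
\prod_{j=1}^k\no{e^{i\nu_j\beta D_{r_j}(x_j)}}=\Big(\prod_{i<j}e_{ij}\Big)\no{e^{i\beta\sum_j\nu_jD_{r_j}(x_j)}},
\end{equation}
where
\begin{equation}
e_{ij}=\exp(-\nu_i\nu_j\beta^2C_{ij}),\qquad C_{ij}=\langle D_{r_i}(x_i)D_{r_j}(x_j)\rangle .
\end{equation}
Write $e_{ij}=1+(e_{ij}-1)$, expand the product, and group the terms by connected components. This shows that the truncated function of the $k$ exponentials is
\begin{equation}\label{U}
U_{\mathbf r}(x_1,\dots,x_k)=\sum_{\Gamma}\ \prod_{ij\in\Gamma}(e_{ij}-1),
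\end{equation}
where $\Gamma$ runs over the connected graphs on $\{1,\dots,k\}$. We use this formula for complex $\beta$ too. For a periodic function $F$ of $k$ angles put
\begin{equation}
\Err(F)=\frac1{A^k}\sum_{I_1,\dots,I_k}F(I_1a,\dots,I_ka)-\int\frac{d^kx}{(2\pi)^k}F(x).
\end{equation}

\begin{lemma}\label{key}
Let $k\ge2$. Suppose that either $\beta^2\in[0,b]$, or $\beta$ is complex and $|\beta|^2\le1/\log A$. Let $Q_{\mathbf r}$ be periodic functions with $|Q_{\mathbf r}|+|\nabla Q_{\mathbf r}|\le1$. Then
\begin{equation}
\frac1{R^k}\sum_{\mathbf r\in\{1,\dots,R\}^k}\big|\Err(Q_{\mathbf r}U_{\mathbf r})\big|\le C\rho^{\,k-1}R^{\,b-1}\log A .
\end{equation}
\end{lemma}
\noindent The proof is in Appendix B.

\begin{proof}[Proof of Theorem \ref{thm1}]
By (\ref{transfer}) we may compute with the $\iota(\mathcal X_j)$ in the Fock vacuum. Let $X_j$ have mode number $n_j$ and type $s_j$, so that $\sum s_j=k+q$. Consider
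\[
\mathcal M(\beta)=\langle\iota(\mathcal X_1)\cdots\iota(\mathcal X_k)\rangle^T-\langle\bar X_1\cdots\bar X_k\rangle^T .
\]
For $k=1$ both terms vanish. For $k\ge2$, (\ref{sumint}) and multilinearity show that $\mathcal M(\beta)$ is a linear combination, over the choices of the $\nu_j$ and with numerical coefficients, of
\begin{equation}\label{cumerr}
\beta^{-k-q}\Big(\prod_j\kappa_{s_j}\Big)\sum_{\mathbf r}\Err\big(e^{i\sum_jn_jx_j}U_{\mathbf r}\big).
\end{equation}
We have $\kappa_s\le CR^{-1}\rho^{-s}$. Suppose that $1/\log A\le\beta^2\le b$, or that $\beta$ is complex with $|\beta|^2=1/\log A$. Then $|\beta|^{-k-q}\le(\log A)^k$, and Lemma \ref{key} gives
\begin{equation}\label{Mbound}
|\mathcal M(\beta)|\le C(\log A)^k\rho^{-k-q}\cdot\rho^{\,k-1}R^{\,b-1}\log A=C\delta .
\end{equation}

To reach smaller $\beta$, note that $\mathcal M$ is entire in $\beta$ at fixed $A$ and $R$. Indeed, give each factor its own coupling $\beta_j$. By (\ref{wick}), the expectation value of a product of factors $\no{\sin\beta_jD}$ and $1-\no{\cos\beta_jD}$ is entire in the $\beta_j$. It is odd in $\beta_j$ when $s_j=1$. It is even in $\beta_j$, and zero at $\beta_j=0$, when $s_j=2$. It is therefore divisible by $\prod\beta_j^{s_j}$. The maximum principle now extends (\ref{Mbound}) to $|\beta|^2\le1/\log A$, and so (\ref{Mbound}) holds for all $0<\beta^2\le b$.

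The same bound holds for every subsequence of $X_1,\dots,X_k$, since lowering $k$ and $q$ lowers $\delta$. By (\ref{lowword}), the truncated functions of the $\bar X_j$ differ from those of the $X_j$ by $O(\rho)$. Hence each truncated function of the $\iota(\mathcal X_j)$ is within $C(\rho+\delta)$ of its Fock value. Summing over partitions, and using $\rho+\delta\le2$, gives (\ref{main}).
\end{proof}

\subsection{Weyl operators and conformal transformations}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\psi\in\mathcal F_E$. By (\ref{select}), $\bar X\psi$ is an orthogonal projection of $\iota(\mathcal X)\psi$. Therefore
\begin{align}
\|(\iota(\mathcal X)-\bar X)\psi\|^2&=\|\iota(\mathcal X)\psi\|^2-\|\bar X\psi\|^2\nonumber\\
&=\kappa_s^2\sum_{r_1,r_2}\Err\Big(e^{in(x_2-x_1)}\big\langle\psi,K^{(s)}_{r_1}(x_1)K^{(s)}_{r_2}(x_2)\psi\big\rangle\Big).\label{strong}
\end{align}
By (\ref{wick}), the argument of $\Err$ is $\beta^{-2s}$ times a numerical linear combination of functions $Q_{\mathbf r}e_{12}=Q_{\mathbf r}+Q_{\mathbf r}U_{\mathbf r}$, where
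\[
Q_{\mathbf r}=e^{in(x_2-x_1)}\big\langle\psi,\no{e^{i\beta(\nu_1D_{r_1}(x_1)+\nu_2D_{r_2}(x_2))}}\psi\big\rangle .
\]
As in Lemma \ref{low}, only a fixed finite set of monomials contributes to $Q_{\mathbf r}$. So $Q_{\mathbf r}$ is a polynomial in $\beta$ and a trigonometric polynomial in $x_1,x_2$, with degrees and coefficients bounded independently of $A$ and $\mathbf r$.

It follows that $\Err(Q_{\mathbf r})=0$ for large $A$, and that Lemma \ref{key} applies to a constant multiple of $Q_{\mathbf r}U_{\mathbf r}$. The last expression in (\ref{strong}) is entire in $\beta$, by the parity argument of section 5.4. Treating small $\beta$ by the maximum principle as before, we obtain
\begin{equation}
\|(\iota(\mathcal X)-\bar X)\psi\|^2\le C(\log A)^{s+1}\rho^{1-2s}R^{\,b-1}.
\end{equation}
This tends to zero for $s=1,2$. With Lemma \ref{low} we conclude that $\iota(\mathcal X(f))\psi\to X(f)\psi$ for every $\psi\in\mathcal D$.

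If self adjoint operators converge on a common core to a self adjoint operator, their unitary groups converge strongly (Theorems VIII.25 and VIII.21 of \cite{RS}). Here $\mathcal D$ is such a core. The exponential series converges in $\mathfrak A$, so
\[
\iota(e^{i\mathcal X(f)})=e^{i\iota(\mathcal X(f))}\to e^{iX(f)}\qquad\text{strongly}.
\]
Finite products of these unitaries then converge strongly as well.

Finally, (\ref{coh}) gives
\[
\langle\Psi_\varphi,W(m)\Psi_\varphi\rangle=e^{i\beta\sum_Im_I[\varphi((I+1)a)-\varphi(Ia)]}\,\omega(m).
\]
For large $A$, let $\Omega_{\varphi,A}$ be the coherent state whose nonzero amplitudes are $\varphi_n/\lambda_n$. In this state $\phi'$ has mean $\varphi'$, so $\iota(W(m))$ has the expectation value just displayed. Hence $\langle\Psi_\varphi,B\Psi_\varphi\rangle=\langle\Omega_{\varphi,A},\iota(B)\Omega_{\varphi,A}\rangle$ for all $B\in\mathfrak A$. Only finitely many amplitudes are nonzero and each $\lambda_n\to1$, so $\Omega_{\varphi,A}\to\Omega_\varphi$ in norm. The theorem follows.
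\end{proof}

\subsection{The threshold for one cell approximants}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $u_I=u_I^++u_I^-$ for the creation and annihilation parts, and let $\hat N$ be the particle number. For $R=1$,
\begin{equation}\label{onecell}
\iota(\mathcal J_n)=\frac{1}{2\pi\beta}\sum_Ie^{inIa}\no{\sin\beta u_I}=(1+O(a))J_n+\mathcal R_n .
\end{equation}
Here the coefficient of $J_n$ is a number, and
\[
\mathcal R_n=\sum_{p=3,5,\dots}\frac{(-\beta^2)^{(p-1)/2}}{2\pi\,p!}\sum_{j=0}^p\binom pjM_{j,p},\qquad
M_{j,p}=\sum_Ie^{inIa}(u_I^+)^j(u_I^-)^{p-j}.
\]

(i) By (\ref{mu}) and Parseval's identity, $\sum_K|\langle u_Iu_K\rangle|^2=A\sum_m\mu_m^2\le C$. In an orthonormal basis of modes, the kernel of $M_{j,p}$ therefore has squared $\ell^2$ norm at most $\sum_{I,K}|\langle u_Iu_K\rangle|^p\le AC^p$.

On $N$-particle vectors, a normal ordered operator of degree $p$ has norm at most $(N+p)^{p/2}$ times the $\ell^2$ norm of its kernel. This is the standard number operator estimate, a consequence of the Cauchy-Schwarz inequality (section X.7 of \cite{RS}). Also $(N+p)^p\le p!\,e^{N+p}$. Thus, for an $N$-particle vector $\psi_N$ and $t\ge0$,
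\[
\|e^{t\hat N}\mathcal R_n\psi_N\|\le A^{1/2}\beta^2\sum_{p\ge3}\frac{(Ce^t)^p}{\sqrt{p!}}\;e^{(t+1/2)N}\|\psi_N\| .
\]
The series converges. Summing over $N$ with the Cauchy-Schwarz inequality gives
\[
\|e^{t\hat N}\mathcal R_n\psi\|\le C_tA^{1/2}\beta^2\,\|e^{(t+1)\hat N}\psi\| .
\]
The operator $J_n$ obeys the same bound without the factor $A^{1/2}\beta^2$. Insert (\ref{onecell}) into the $k$-point function and apply these bounds with $t=0,\dots,k-1$. Every term containing an $\mathcal R_n$ is $O(A^{1/2}\beta^2)$. The remaining term is the Fock value up to $O(a)$.

(ii) The three particle component of $\iota(\mathcal J_n)\Omega$ is $-\frac{\beta^2}{12\pi}\sum_Ie^{inIa}(u_I^+)^3\Omega$. By (\ref{transfer}) and (\ref{mu}),
\begin{equation}
\|\mathcal J_n\Psi\|^2\ge\frac{\beta^4A^2}{24\pi^2}\sum_{\substack{m_1+m_2+m_3=A-n\\ 0<m_i\le A/2}}\mu_{m_1}\mu_{m_2}\mu_{m_3}.
\end{equation}
Put $y_i=\pi-m_ia$. The sum, divided by $a$, is a Riemann sum which converges to
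\[
\int\sin y_1\sin y_2\sin y_3\,dy_1dy_2=\frac34\int_0^\pi(\pi-y)\sin2y\,dy=\frac{3\pi}{8}.
\]
The first integral is over $y_i>0$ with $y_1+y_2+y_3=\pi$, where $4\prod_i\sin y_i=\sum_i\sin2y_i$. Since $a=2\pi/A$, the lower bound is $(1+o(1))A\beta^4/32$.

For the last assertion, $A\beta^4$ is a constant multiple of $\epsilon^4/a$. If it tends to zero, then (i) applies and $Z_1\to1$. If it does not, then (ii) and the lower bound on $Z_1$ show that $\|\hat a_1^{poly}\Psi\|^2$ does not tend to its Fock value, zero.
\end{proof}

\section{Discussion and Open Issues}

\subsection{Discussion of results}

\noindent{\bf (i) The role of the charge spacing}: The limit (\ref{LVlimit}) removes the discreteness of both the embedding and the matter charges. Theorem \ref{thm1} shows that it suffices to remove the first. Every $0<\hbar\epsilon^2<\pi$ leads to the same long wavelength theory. The elementary holonomies do remember $\epsilon$. By Lemma \ref{lemG}, $Z_r=\exp[-\beta^2(G(0)-\mathrm{Re}\,G(ra))]$ is comparable to $r^{-\beta^2}$, so $\epsilon$ survives as their anomalous dimension.

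\medskip
\noindent{\bf (ii) The choice of approximants}: At fixed $\epsilon$, the one cell operators fail in the state $\Psi$ by Theorem \ref{thm3}, while the averaged operators succeed in the same state. Both approximate the same classical function. A test of semiclassicality which uses only the shortest holonomies can therefore reject a state with the correct low energy content.

\medskip
\noindent{\bf (iii) Local Lorentz invariance}: The only conformal isometries represented exactly in \cite{LV10} are the lattice translations. Theorem \ref{thm2} gives polymer unitaries which, in the limit, implement the flow of any conformal Killing field with trigonometric polynomial components. Such fields approximate every smooth conformal Killing field, including those which coincide with a boost in a small region. In this sense local Lorentz symmetry is restored in the continuum limit.

\subsection{Directions for further research}

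\noindent{\bf (i) Larger charge spacing}: Some restriction on $\epsilon$ is unavoidable. At $\hbar\epsilon^2=2\pi$ all the $W(m)$ commute, so no operators built from them can satisfy the canonical commutation relations in any limit. Our proof stops at $\hbar\epsilon^2=\pi$, where the collision singularity ceases to be integrable. We have not shown that this value, or the conditions on $R$ in Theorems \ref{thm1} and \ref{thm2}, are optimal.

\medskip
\noindent{\bf (ii) Short wavelengths and other topologies}: Our estimates hold at fixed mode numbers. It would be useful to know how fast these may grow with $A$. The zero mode and the case of non-compact space also remain to be treated.

\section*{Appendix}
\section*{A. Bounds on the propagator}

We prove Lemma \ref{lemG}. The term $n=A/2$, if present, contributes a bounded amount to $G$, $G'$ and $G''$, and may be dropped.

The function $g(t)=\pi t\cot\pi t$ is smooth and decreasing on $[0,\frac12]$, with $g(0)=1$ and $g(\frac12)=0$. Put $g_n=g(n/A)$ for $0<n<A/2$, and $g_n=0$ for all other integers. With $z=e^{-ix}$,
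\[
G=\sum_{n>0}\frac{g_n}{n}z^n,\qquad G'=-i\sum_ng_nz^n,\qquad G''=-\sum_nng_nz^n .
\]
The sequence $g_n$ has total variation at most $2$, so $(1-z)G'$ is bounded. Next, $ng_n=Ah(n/A)$, where $h(t)=tg(t)$ on $[0,\frac12]$ and $h=0$ elsewhere. The function $h$ is continuous and $h'$ has bounded variation. Hence the second differences of $ng_n$ have a bounded absolute sum, and $(1-z)^2G''$ is bounded. Now $|1-z|\ge2|x|/\pi$, and trivially $|G'|\le A$ and $|G''|\le A^2$. The two derivative bounds follow.

For $G$ itself let $M=\lfloor1/d(x)\rfloor$. Since $g_nz^n=1+O(n\,d(x))$ for all $n>0$, the terms $n\le M$ sum to
\[
\sum_{n\le M}\frac1n+O(1)=-\log d(x)+O(1).
\]
If $|x|\le1/A$, then $M+1>A/2$ and there are no further terms. Otherwise summation by parts bounds the remaining terms by $2/((M+1)|1-z|)\le\pi d(x)/|x|\le2\pi$. \qed

\section*{B. Estimation of the lattice error}

We prove Lemma \ref{key}. If some $\nu_j$ is zero then $U_{\mathbf r}=0$, so assume that all $\nu_j=\pm1$. The $j$th holonomy has end points $x_j$ and $x_j+r_ja$. Name them $p_j$ and $p'_j$ in such a way that $\nu_jD_{r_j}(x_j)=\phi(p_j)-\phi(p'_j)$. Then, for $i<j$,
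\begin{equation}\label{Cij}
\nu_i\nu_jC_{ij}=G(p_i-p_j)+G(p_i'-p_j')-G(p_i-p_j')-G(p_i'-p_j).
\end{equation}
Put $w(x)=1+(\rho/d(x))^b$ and $t_{ij}=(1+|x_i-x_j|/\rho)^{-2}$. We use three majorants:
\begin{equation}
\mathcal E=\sum_{\alpha}\prod_{i=1}^kw(p_i-p'_{\alpha(i)}),\qquad
\mathcal T=\sum_{T}\prod_{ij\in T}t_{ij},\qquad
\mathcal S=\frac1\rho+\sum_{\{y,y'\}}\frac1{d(y-y')}.
\end{equation}
Here $\alpha$ runs over the permutations of $\{1,\dots,k\}$, $T$ over the trees on this set, and $\{y,y'\}$ over the pairs formed from the $2k$ end points. The first controls collisions, the second decay at large separation, and the third derivatives.

\subsection*{Bound on collisions}

We claim that, for every partition $\mathcal P$ of $\{1,\dots,k\}$,
\begin{equation}\label{coulomb}
\prod_{S\in\mathcal P}\ \prod_{i<j\in S}|e_{ij}|\le C\mathcal E .
\end{equation}
If $|\beta|^2\le1/\log A$ this is immediate, because $|G|\le C\log A$ and $\mathcal E\ge1$. So let $\beta^2\in[0,b]$.

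Introduce the complex numbers $z_j=(1+j/A)e^{ip_j}$ and $z'_j=(1+(k+j)/A)e^{ip'_j}$. The distance between any two of them is comparable to $d$ evaluated on the difference of their angles. By (\ref{Cij}), Lemma \ref{lemG} and Cauchy's determinant identity,
\begin{align*}
\prod_{i<j\in S}|e_{ij}|
&\le C\Bigg(\prod_{i<j\in S}\frac{|z_i-z_j|\,|z_i'-z_j'|}{|z_i-z_j'|\,|z_j-z_i'|}\Bigg)^{\beta^2}\\
&=C\Bigg(\Big|\det_{i,j\in S}\frac1{z_i-z_j'}\Big|\ \prod_{i\in S}|z_i-z_i'|\Bigg)^{\beta^2}.
\end{align*}
Expand the determinant and use $|z_i-z_i'|\le C\rho$. For nonnegative numbers, $(\sum v)^{\beta^2}\le\sum v^{\beta^2}$ and $v^{\beta^2}\le1+v^b$. This gives the bound $C\sum_\alpha\prod_{i\in S}w(p_i-p'_{\alpha(i)})$, with $\alpha$ running over the permutations of $S$. Taking the product over the blocks $S$ proves (\ref{coulomb}).

\subsection*{Bound on the gradient}

Gradients are taken in $(x_1,\dots,x_k)$ at fixed $\mathbf r$. Fix a configuration. Call the pair $ij$ {\em far} if $|x_i-x_j|>20\rho$, and {\em near} otherwise. We have
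\[
C_{ij}=-\int_0^{r_ia}\!dv\int_0^{r_ja}\!dv'\;G''(x_i-x_j+v-v').
\]
For a far pair, $|v-v'|\le2\pi\rho<\frac12|x_i-x_j|$, so Lemma \ref{lemG} gives $|C_{ij}|\le Ct_{ij}$. A derivative replaces one integration by its boundary values, so $|\nabla C_{ij}|\le Ct_{ij}/\rho$. For far pairs we thus have
\begin{equation}\label{far}
|e_{ij}|^{\pm1}\le C,\qquad|e_{ij}-1|\le Ct_{ij},\qquad|\nabla e_{ij}|\le Ct_{ij}\,\mathcal S .
\end{equation}
For all pairs, (\ref{Cij}) and the bound on $G'$ give
\begin{equation}\label{near}
|\nabla e_{ij}|\le C|e_{ij}|\,\mathcal S .
\end{equation}

Keep the division into near and far pairs fixed. Regard $U_{\mathbf r}$ as a polynomial in independent variables $e_{ij}$, and write it in the unique form
\begin{equation}\label{split}
U_{\mathbf r}=\sum_{\Gamma'}u_{\Gamma'}\prod_{ij\in\Gamma'}(e_{ij}-1).
\end{equation}
Here $\Gamma'$ runs over sets of far pairs, and $u_{\Gamma'}$ depends only on the near variables. The coefficients have two properties.

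First, by (\ref{U}), $u_{\Gamma'}$ vanishes identically unless $\Gamma'$ and the near pairs together form a connected graph. That graph then contains a spanning tree. Since $t_{ij}\le1$ always, and $t_{ij}\ge21^{-2}$ for near pairs, we get $\prod_{ij\in\Gamma'}t_{ij}\le C\mathcal T$.

Second, inverting the definition of the truncated function gives the polynomial identity
\[
U_{\mathbf r}=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{S\in\mathcal P}\ \prod_{i<j\in S}e_{ij}.
\]
Expand its far factors as $1+(e_{ij}-1)$. This shows that $u_{\Gamma'}$ is a linear combination, with bounded coefficients, of the products $\prod_{S\in\mathcal P}\prod_{i<j\in S,\ \mathrm{near}}e_{ij}$. By (\ref{far}) the missing far factors can be restored at a bounded cost. Hence (\ref{coulomb}) and (\ref{near}) give $|u_{\Gamma'}|\le C\mathcal E$ and $|\nabla u_{\Gamma'}|\le C\mathcal E\mathcal S$.

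Now differentiate (\ref{split}) at the chosen configuration. These two properties, together with (\ref{far}) and $\mathcal S\ge1$, give
\begin{equation}\label{grad}
|\nabla(Q_{\mathbf r}U_{\mathbf r})|\le C\,\mathcal T\mathcal E\mathcal S .
\end{equation}
The constant does not depend on the configuration.

\subsection*{The sum over the lattice}

Each of $\mathcal T,\mathcal E,\mathcal S$ changes by a bounded factor when the $x_j$ move by at most $a$. Applying (\ref{grad}) on each lattice cube therefore gives
\begin{equation}\label{riemann}
\sum_{\mathbf r}|\Err(Q_{\mathbf r}U_{\mathbf r})|\le\frac{C}{A^k}\sum_{\mathbf r}\ \sum_{x_1,\dots,x_k}\mathcal T\,\mathcal E\,a\mathcal S,
\end{equation}
where the $x_j$ now run over the lattice sites $Ia$.

Divide the sites into $\lfloor A/R\rfloor$ consecutive blocks, each containing between $R$ and $2R$ sites. If $x_i$ and $x_j$ lie in blocks at cyclic distance $h$, then $t_{ij}\le C(1+h)^{-2}$. Take the maximum of $\mathcal T$ for each assignment of the $x_j$ to blocks, and sum over the assignments by removing the leaves of each tree one at a time. The result is at most $C/\rho$.

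Fix such an assignment. We can only increase the remaining sum by letting the $2k$ end points run independently over arcs of at most $3R$ sites. For any such arc and any site $y'$,
\begin{equation}\label{sums}
\sum_{y\in\mathrm{arc}}w(y-y')\le CR,\qquad
\sum_{y\in\mathrm{arc}}\frac{a}{d(y-y')}\le C\log A,\qquad w\le2R^{\,b}.
\end{equation}
The first inequality follows from $\sum_{j=0}^{3R}(R/(1+j))^b\le CR$, and is where $b<1$ is needed.

In each term of $\mathcal E$, every end point occurs in exactly one factor $w$. The term $a/\rho=2\pi/R$ of $a\mathcal S$ therefore contributes at most $CR^{2k-1}$ to the sum of $\mathcal E\,a\mathcal S$. For a term $a/d(y-y')$, bound the factor $w$ which contains $y$ by $2R^{\,b}$. Then sum over $y$, and afterwards over the other $2k-1$ points. By (\ref{sums}) the result is at most $CR^{2k-1+b}\log A$.

Substituting in (\ref{riemann}),
\[
\frac1{R^k}\sum_{\mathbf r}|\Err(Q_{\mathbf r}U_{\mathbf r})|\le\frac{C}{R^kA^k}\cdot\frac1\rho\cdot R^{2k-1+b}\log A=C\rho^{\,k-1}R^{\,b-1}\log A ,
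\]
which proves Lemma \ref{key}. \qed

\end{document}
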